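\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ex}{ex}

\title{A moment curve without many cospherical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dong and Xu proved that the grid $[n]^d$ contains $n-o(n)$ points of which no $d+2$ lie on a sphere or a hyperplane. We give a short proof from an explicit formula. If $p>d$ is a prime with $p\equiv 1\pmod 4$ and $\alpha^2=-1$ in $\F_p$, then the curve with coordinates $t^j+\alpha t^{d+1-j}$, for $j=1,\dots,d$, yields $p$ such points in $[p]^d$. The verification consists of two one-line identities and a Vandermonde determinant. It also gives Szab\'o's strengthening, in which no $d+1$ of the points lie on a hyperplane.
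\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$. How many points of $[n]^2$ can be chosen if no line may contain three of them? This is the \textsf{no-three-in-line} problem of Dudeney \cite{dudeney}. Counting by rows gives at most $2n$. Erd\H{o}s (see \cite{roth}) obtained $n-o(n)$ points by reducing a parabola modulo a prime, and Hall, Jackson, Sudbery, and Wild \cite{hjsw} reached $\frac32n-o(n)$ with a hyperbola.

The \textsf{no-four-on-a-circle} problem of Erd\H{o}s and Purdy (see \cite{guy}) instead forbids four points on a circle or a line. Thiele \cite{thiele_paper,thiele_thesis} placed the answer between $n/4$ and $5n/2$. Our subject is the version of this problem in $\R^d$. Throughout, a \emph{plane} is an affine hyperplane and a \emph{sphere} has dimension $d-1$.

\begin{problem}[Thiele \cite{thiele_thesis}; Brass, Moser, and Pach {\cite[Section 10.1, Problem 4]{bmp}}]\label{prob}
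How large can a subset of $[n]^d$ be if every plane and every sphere contains at most $d+1$ of its points?
\end{problem}

Adapting the notation of \cite{dong_xu}, let $\ex([n]^d;a,b)$ be the largest size of a subset of $[n]^d$ with no $a$ points on a plane and no $b$ points on a sphere. Problem~\ref{prob} concerns $\ex([n]^d;d+2,d+2)$, which is at most $(d+1)n$ because $n$ planes cover the grid. For $d\ge3$, the first lower bounds were
\begin{itemize}
\item $\Omega\bigl(n^{1/(d-1)}\bigr)$, by Thiele \cite{thiele_thesis}, and
\item $n^{3/(d+1)-o(1)}$, by Suk and White \cite{suk_white}.
\end{itemize}
Ghosal, Goenka, and Keevash \cite{ggk} raised the numerator $3$ to $\min\{d,4\}$. Independently, Dong and Xu determined the order of growth in every dimension.

\begin{theorem}[Dong and Xu \cite{dong_xu}]\label{thm:main}
Let $d\ge2$ be fixed. Then $\ex([n]^d;d+2,d+2)\ge n-o(n)$ as $n\to\infty$.
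\end{theorem}

They also showed that $\ex([n]^d;d+1,d+2)\ge\frac{n}{d+1}-o(n)$, and Szab\'o \cite{szabo} improved this to $n-o(n)$, thereby giving a second proof of Theorem~\ref{thm:main}. For $d=2$, Ghosal, Goenka, Grebennikov, Keevash, Kwan, and Pham \cite{gggkkp} have since used pseudorandom hypergraph matchings to obtain the stronger bound $\ex([n]^2;4,4)\ge 2n-o(n)$.

We give a simpler proof of Theorem~\ref{thm:main}, and of Szab\'o's bound with it. Both follow from the next statement by choosing a prime slightly below $n$.

\begin{theorem}\label{thm:prime}
Let $d\ge2$, and let $p>d$ be a prime with $p\equiv1\pmod4$. Then
\[
\ex([p]^d;d+1,d+2)\ge p.
\]
\end{theorem}

\paragraph{Proof overview and organization.}
Reducing the moment curve $(t,t^2,\dots,t^d)$ modulo a prime is the classical way to avoid $d+1$ coplanar points \cite{roth,thiele_thesis,brass_knauer}. Spheres are harder, because the sum of the squares of the coordinates has degree $2d$ in $t$, whereas one would like degree $d+1$.

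The idea of using $\sqrt{-1}\in\F_p$ to send the surplus intersections to infinity is due to Dong and Xu \cite{dong_xu}. They build a rational curve of degree $d+1$ by interpolation, and then control its poles and self-intersections. The closest work to ours, and the simplest earlier proof we know, is that of Szab\'o \cite{szabo}, who saw that a projective image of the moment curve suffices. He finds a basis of $\F_p^d$ in which exactly $d-1$ vectors have sum of squares zero, passes a rational normal curve through the corresponding $d$ points at infinity, and applies B\'ezout's theorem.

Our observation is that a \emph{linear} image of the moment curve suffices, and that it can be written down at once. On the moment curve, the quadratic form
\[
y_1y_d+y_2y_{d-1}+\dots+y_dy_1
\]
equals $d\,t^{d+1}$, which has the desired degree. When $-1$ is a square, a standard change of variables turns this form into a multiple of the sum of squares. In the new variables, the usual determinant test for cospherical points reduces to a Vandermonde determinant. The argument therefore needs no choice of basis, interpolation, or projective geometry, and the curve has no poles to discard.

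Section~\ref{sec:curve} defines the curve, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:prime}.

\section{Constructing the curve}\label{sec:curve}

Fix $d\ge2$ and a prime $p>d$ with $p\equiv1\pmod4$. Choose $\alpha\in\F_p$ with $\alpha^2=-1$, and define
\[
f_j(t)=t^j+\alpha t^{d+1-j}\in\F_p[t]\qquad(j=1,\dots,d).
\]

\begin{theorem}\label{thm:identities}
These polynomials satisfy the following identities.
\begin{itemize}
\item \emph{(\textsf{linear})} $f_j-\alpha f_{d+1-j}=2t^j$ for every $j\in[d]$.
\item \emph{(\textsf{quadratic})} $f_1^2+\dots+f_d^2=2\alpha d\,t^{d+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\alpha^2=-1$, we have
\[
f_j-\alpha f_{d+1-j}=\bigl(t^j+\alpha t^{d+1-j}\bigr)-\bigl(\alpha t^{d+1-j}-t^j\bigr)=2t^j
\]
and
\[
\sum_{j=1}^d f_j^2=\sum_{j=1}^d\bigl(t^{2j}-t^{2(d+1-j)}+2\alpha t^{d+1}\bigr)=2\alpha d\,t^{d+1}.
\]
The last step holds because $j\mapsto d+1-j$ permutes $[d]$.
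\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:prime}}\label{sec:proofs}

As in \cite{dong_xu,szabo}, the passage from primes to all $n$ uses the prime number theorem for arithmetic progressions (see \cite[Chapter 20]{davenport}). We need only the following case.

\begin{theorem}\label{thm:pnt}
The number of primes $p\le x$ with $p\equiv1\pmod4$ is $(1+o(1))\frac{x}{2\log x}$ as $x\to\infty$.
\end{theorem}

For fixed $\varepsilon\in(0,1)$, the interval $((1-\varepsilon)n,n]$ thus contains $(\varepsilon+o(1))\frac{n}{2\log n}$ such primes, and so at least one when $n$ is large. This gives the following.

\begin{corollary}\label{cor:gap}
The largest prime $p\le n$ with $p\equiv1\pmod4$ satisfies $p=n-o(n)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:prime}]
Take $p$ as in Corollary~\ref{cor:gap}. For large $n$ we have $p>d$. Since $[p]^d\subseteq[n]^d$,
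\[
\ex([n]^d;d+2,d+2)\ \ge\ \ex([n]^d;d+1,d+2)\ \ge\ p\ =\ n-o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
For $t\in\F_p$, let $\gamma(t)$ be the point of $[p]^d$ that reduces to $(f_1(t),\dots,f_d(t))$ modulo $p$. By \textsf{linear} with $j=1$, the point $\gamma(t)$ determines $t$. So these are $p$ distinct points.

Suppose that $\gamma(t_0),\dots,\gamma(t_m)$, with $t_0,\dots,t_m$ distinct, lie on a plane with $m=d$, or on a sphere with $m=d+1$. Let $M$ be the $(m+1)\times(m+1)$ integer matrix whose row $i$ consists of the first $m+1$ entries of
\[
\bigl(1,\ x_1,\ \dots,\ x_d,\ x_1^2+\dots+x_d^2\bigr),\qquad\text{where }x=\gamma(t_i).
\]
The coefficients in the equation of the plane or sphere form a nonzero real vector in the kernel of $M$. Hence $\det M=0$, and the reduction $\overline M$ of $M$ modulo $p$ is singular.

On the other hand, the column space of $\overline M$ contains $(t_0^k,\dots,t_m^k)^{\mathsf T}$ for every $k=0,\dots,m$:
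\begin{itemize}
\item for $k=0$, this is the all-ones column;
\item for $1\le k\le d$, use \textsf{linear} and $2\ne0$ in $\F_p$;
\item for $k=d+1$, which occurs only for a sphere, use \textsf{quadratic} and $2\alpha d\ne0$ in $\F_p$.
\end{itemize}
These vectors are the columns of a Vandermonde matrix with determinant $\prod_{i<j}(t_j-t_i)\ne0$. They therefore span $\F_p^{m+1}$, so $\overline M$ is invertible, a contradiction.
\end{proof}

\noindent\textbf{Remark.}
The curve $(f_1,\dots,f_d)$ has a single point at infinity, where it meets every sphere with multiplicity $2d-(d+1)=d-1$. Szab\'o's curve instead has $d$ distinct points at infinity, $d-1$ of which lie on every sphere. This is why we obtain $p$ affine points where he obtains $p+1-d$. His method is more general in other respects: it treats arbitrary quadratic forms, and for $d\ge3$ it needs no congruence condition on $p$.

\end{document}
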